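\documentclass[10pt]{article}
\usepackage[left=3cm,right=3cm,top=2.54cm,bottom=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\BF}{\bar F}
\newcommand{\vr}{\varrho}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
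\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\begin{document}
\title{\bf Low Mach Number Limit of Non-isentropic Elastodynamics:\\ Sobolev Entropy, Full Lifespan and the Initial Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the incompressible limit of non-isentropic inviscid neo-Hookean elastodynamics in the 3D half-space, for general initial data and with no pointwise decay rate imposed on the entropy. For small Mach number, the compressible solutions exist and converge on every compact subinterval of the lifespan of the incompressible solution, in norms that are global in space. If the acoustic part of the data converges as well, we identify the initial layer and obtain an expansion that is uniform in time. This improves a theorem of Wang and Zhang, which requires short-range decay of the entropy and gives convergence for a short time, locally in space and, for the velocity and pressure, in $L^2$ in time. We also show that their hypothesis on the directional regularity of the entropy cannot be deleted: without it, a resonance between sound and shear waves destroys the uniform $H^3$ bound.
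\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study a compressible, inviscid, non-isentropic neo-Hookean medium filling $\Om=\{x\in\R^3:x_3<0\}$, with a solid wall at $\Sigma=\{x_3=0\}$. In dimensionless form the equations are
\begin{equation}\label{CE}
\begin{cases}
aD_tq+\eps^{-1}\nab\cdot u=0&\text{in }\Om,\\
\rho D_tu+\eps^{-1}\nab q=\rho\sum_{j=1}^3X_jF_j&\text{in }\Om,\\
D_tF_j=X_ju,\qquad D_tS=0&\text{in }\Om,\\
\nab\cdot(\rho(F_j+\BF_j))=0&\text{in }\Om,\\
u_3=F_{3j}=0&\text{on }\Sigma,
\end{cases}
\end{equation}
where $D_t=\p_t+u\cdot\nab$ and $X_j=(F_j+\BF_j)\cdot\nab$. Here $\eps$ is the Mach number, $1+\eps q$ the pressure, $u$ the velocity and $S$ the entropy. The columns of the deformation tensor are $F_j+\BF_j$, with constant vectors $\BF_j$ parallel to $\Sigma$. The coefficients are $\rho=\rho(\eps q,S)$ and $a=a(\eps q,S)$, where $\rho(p,S)$ and $a=\p_p\rho/\rho$ are smooth and positive on an open set $\mathcal O\supset\{0\}\times\R$. We put
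\[
\vr=\vr(S)=\rho(0,S),\qquad \fa=\fa(S)=a(0,S),\qquad b=\p_S\rho/\rho .
\]
After multiplying $\eps$, $q$ and $\rho$ by constants, we may and do assume $\vr(0)=\fa(0)=1$.

We call data $(q_0,u_0,F_0,S_0)\in H^3(\Om)$ \emph{admissible} if $(\eps q_0,S_0)$ takes values in $\mathcal O$, the last two lines of \eqref{CE} hold, and $\p_t^ku_3|_{t=0}=0$ on $\Sigma$ for $k\le2$. As in \cite[Section 1.2]{WZ}, we take the local theory for fixed $\eps$ as known; see \cite{Sch} and \cite[Appendix A]{WZ2} for the construction. It states that admissible data launch a unique maximal solution in $\bigcap_{k=0}^3C^k([0,T_\eps);H^{3-k})$. If $T_\eps<\infty$, then the $H^3$ norm is unbounded or $(\eps q,S)$ leaves every compact subset of $\mathcal O$.

The formal limit of \eqref{CE} is the inhomogeneous incompressible system
\begin{equation}\label{IE}
\begin{cases}
\vr^0(\p_t+u^0\cdot\nab)u^0+\nab\pi=\vr^0\sum_jX_j^0F_j^0&\text{in }\Om,\\
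(\p_t+u^0\cdot\nab)F_j^0=X_j^0u^0,\qquad(\p_t+u^0\cdot\nab)S^0=0&\text{in }\Om,\\
\nab\cdot u^0=\nab\cdot(\vr^0(F_j^0+\BF_j))=0&\text{in }\Om,\\
u_3^0=F_{3j}^0=0&\text{on }\Sigma,
\end{cases}
\end{equation}
with $\vr^0=\vr(S^0)$ and $X_j^0=(F_j^0+\BF_j)\cdot\nab$.

\subsection{An overview of previous results}

For the Euler equations with well-prepared data, the limit was justified by Klainerman and Majda \cite{KM} and, in bounded domains, by Schochet \cite{Sch}. General data carry sound waves of amplitude one and speed $\eps^{-1}$. In the isentropic case these waves are governed by a fixed operator, and in unbounded domains they disperse after an initial layer; see Ukai \cite{Ukai}, Asano \cite{Asano}, Iguchi \cite{Iguchi}, and Isozaki \cite{Isozaki}, who used scattering theory.

When the entropy varies, the acoustic operator depends on the solution. M\'etivier and Schochet \cite{MS} treated this problem in the whole space, and Alazard \cite{Ala} in domains with boundary. Using microlocal defect measures, they reduced local energy decay to the absence of eigenvalues for the acoustic operator at each fixed time. That step is carried out under the condition
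\begin{equation}\label{decay}
|S_0(x)|\le C|x|^{-1-\gamma},\qquad|\nab S_0(x)|\le C|x|^{-2-\gamma}\qquad\text{for some }\gamma>0 .
\end{equation}

For elastodynamics, the isentropic problem with a wall was studied in \cite{LX,JWX}, and the non-isentropic problem in the whole space in \cite{Wang}. The work closest to ours is that of Wang and Zhang \cite{WZ}. They observed that the directional derivatives $X_jS$ are transported, and used this to prove uniform $H^3$ bounds for \eqref{CE} on a short interval $[0,T]$ determined by the size of the data. Assuming \eqref{decay}, they showed that $(q,u)$ converges in $L^2(0,T;H^{3-\delta}_{\rm loc})$ and $(F,S)$ in $C([0,T];H^{3-\delta}_{\rm loc})$. The companion result for ideal MHD \cite{JWZ} also assumes \eqref{decay} and is local in the same sense. Recent work on non-isentropic viscous models includes \cite{GJJO,LNW}.

We remove \eqref{decay}, reach the whole lifespan of \eqref{IE}, and obtain convergence that is global in space and uniform in time outside the initial layer. To our knowledge these conclusions are new even for the non-isentropic Euler equations, which are the case $F=\BF=0$.

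\subsection{The main theorems}

Let $\cH=\{u\in L^2(\Om):\int u\cdot\nab\phi=0\text{ for all }\phi\in C_c^\infty(\bar\Om)\}$. Let $\cP_S$ be the projection onto $\cH$ that is orthogonal for the scalar product $\int\vr(S)\,u\cdot u'$. For a solution of \eqref{CE} we write
\[
v=\cP_Su,\qquad z=u-v,\qquad\sigma_j=X_jS,\qquad W=(q,u,F,S,\sigma).
\]
Thus $\vr z\in\cH^\perp$, and $(q,z)$ is the acoustic part of the solution. We usually omit the dependence of solutions on $\eps$, and we write $\|\cdot\|_k$ for the norm of $H^k$.

\begin{thm}[\textbf{Incompressible limit on the full lifespan}]\label{T1}
Consider a family of admissible data such that
\begin{equation}\label{hyp}
\|W_0^\eps\|_3\le M,\qquad(v_0^\eps,F_0^\eps,S_0^\eps)\to(w_0,F_0^0,S_0^0)\quad\text{in }L^2(\Om)\text{ as }\eps\to0 .
\end{equation}
Then \eqref{IE} with data $(w_0,F_0^0,S_0^0)$ has a unique maximal solution $(u^0,F^0,S^0)\in C([0,T^*);H^3)$, $\nab\pi\in C([0,T^*);H^2)$, with $0<T^*\le\infty$. For every $T<T^*$ there are $\eps_0,C>0$ such that
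\begin{equation}\label{unif}
T_\eps>T\quad\text{and}\quad\sup_{t\le T}\sum_{k=0}^3\|(\eps\p_t)^kW(t)\|_{3-k}\le C\qquad\text{for }\eps\le\eps_0 .
\end{equation}
Moreover, for $0<\delta\le3$, $1\le p<\infty$ and $2<r<6$,
\begin{align}
(v,F,S)&\to(u^0,F^0,S^0)&&\text{in }C([0,T];H^{3-\delta}(\Om)),\label{slow}\\
(q,u-u^0)&\to0&&\text{in }L^p(0,T;W^{2,r}(\Om)).\label{fast}
\end{align}
\end{thm}

\begin{rmk}[Comparison with \cite{WZ}]
The hypotheses of \cite[Theorem 1.2]{WZ} imply \eqref{hyp} with $w_0=\cP_{S_0^0}u_0^0$, and its conclusions follow from \eqref{unif}--\eqref{fast} by interpolation. In Theorem \ref{T1} neither $q_0^\eps$ nor $z_0^\eps$ has to converge. An entropy such as $\sum_nn^{-1}\varphi(x-2^ne_1)$, with $0\ne\varphi\in C_c^\infty(\Om)$, is allowed although it has no algebraic rate of decay.
\end{rmk}

To describe the initial layer, let
\[
U=(q,u),\qquad LU=(\nab\cdot u,\nab q),\qquad E(S)=\operatorname{diag}(\fa(S),\vr(S)I_3),\qquad\cA_S=E(S)^{-1}L .
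\]
On the domain $D(L)=\{U\in L^2:LU\in L^2,\ u_3|_\Sigma=0\}$, the operator $\cA_S$ is skew-adjoint for the scalar product with weight $E(S)$. Its kernel is $\{0\}\times\cH$.

\begin{thm}[\textbf{The initial layer}]\label{T2}
In addition to \eqref{hyp}, assume $(q_0^\eps,u_0^\eps)\to(q_0^0,u_0^0)$ in $L^2(\Om)$. Let
\[
V(s)=\exp(-s\cA_{S_0^0})\,(q_0^0,\,u_0^0-w_0).
\]
Then for every $T<T^*$ and $0<\delta\le3$,
\begin{equation}\label{layer}
\sup_{0\le t\le T}\big\|(q,u)(t)-(0,u^0(t))-V(t/\eps)\big\|_{3-\delta}\to0 .
\end{equation}
If $\tau_\eps\in(0,T)$ and $\tau_\eps/\eps\to\infty$, then $(q,u-u^0)\to0$ in $W^{2,r}(\Om)$, $2<r<6$, uniformly on $[\tau_\eps,T]$. In particular this holds in $W^{1,\infty}(\Om)$.
\end{thm}

\begin{rmk}[Scope]
The energy of $V$ is conserved, so \eqref{fast} fails for $r=2$ unless $V=0$. The proofs of Theorems \ref{T1} and \ref{T2} also apply in $\R^3$, with the boundary conditions omitted. They rely on compactness and give no rate of convergence.
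\end{rmk}

The bound in \eqref{hyp} includes $\|X_jS_0\|_3\le M$, as in \cite{WZ}. The last theorem shows that this cannot simply be left out.

\begin{thm}[\textbf{Loss of the uniform bound}]\label{T3}
Assume $\BF\ne0$ and $\p_S\rho(0,0)\ne0$, and let $M>0$. There are $\eps_n\to0$, admissible data in $C_c^\infty(\bar\Om)$ with $\|(q_0,u_0,F_0,S_0)\|_3\le M$, and times $t_n<T_{\eps_n}$ with $t_n\to0$, such that
\[
\|(q,u,F,S)(t_n)\|_3\to\infty .
\]
\end{thm}

\subsection{Organization of the paper}

Section \ref{sec:ideas} explains the method. Section \ref{sec:energy} contains the energy estimate and Section \ref{sec:acoustic} the linear acoustic theory. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:limit}, and Theorem \ref{T3} in Section \ref{sec:loss}. The auxiliary and quoted results are stated in Appendix \ref{app}.

\subsection*{List of Notations}
\begin{itemize}
\item (Norms) $\|\cdot\|_\infty$ is the $L^\infty$ norm, $\|\cdot\|_*$ is the norm of $L^2+L^4$, and $\|w\|_{B^*}^2=\sup_{R\ge1}R^{-1}\int_{|x|<R}|w|^2$. We set $\cY=L^{4/3}\cap L^2$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.
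\item (Projections) $\cP$ is the unweighted orthogonal projection onto $\cH$, $\cQ=1-\cP$, and $\Pi(q,u)=(q,\cQ u)$.
\item (Time) $Z=\eps\p_t$, and $s=t/\eps$ is the fast time.
\item (Constants) $\Phi$ denotes a positive, continuous, nondecreasing function depending only on $\rho$ and $\BF$. Constants $C_K$ may depend on an a priori bound $K$ for $\|W\|_3$, whereas $\Phi$ never does.
\end{itemize}

\section{Difficulties and strategies}\label{sec:ideas}

\subsection{Observation 1: Square integrability excludes trapped sound}

Koch and Tataru \cite{KT} proved that a potential in $L^{(n+1)/2}(\R^n)$ produces no positive eigenvalues. For $n=3$ this space is $L^2$, which is exactly what a Sobolev entropy provides. The wall prevents a direct reduction to that statement. After reflection $S$ is only Lipschitz, and removing the first-order term of the acoustic operator would create a measure on $\Sigma$.

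We therefore keep the first-order term. We apply the Carleman estimate of \cite{KT} only with weights of bounded slope, which is enough to obtain decay faster than any exponential. An elementary $L^2$ Carleman estimate, with convexity adapted to $S$, then shows that the eigenfunction vanishes.

\subsection{Observation 2: Growth is controlled by a norm in which sound disperses}

The $H^3$ norm of the acoustic part does not become small, so an inequality of the form $\cE'\le P(\cE)$ cannot reach $T^*$. We prove instead
\[
\cE'\le\Phi(\|W\|_{W^{2,4}})(1+\cE).
\]
To use this we need decay on all of $\Om$, not only on compact sets. We freeze the entropy on time intervals of length $\ell\eps$, with $\ell$ large, and combine the RAGE theorem with the Strichartz estimate. As a result, the growth rate of $\cE$ is determined in the limit by the incompressible solution alone.

\subsection{Observation 3: An outgoing wave meets each part of the entropy once}

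The frozen acoustic wave scatters to a free wave. A free wave with smooth, compactly supported data has size $s^{-1}$ on a shell $||x|-s|\le R$. Its total interaction with the moving entropy after fast time $\ell$ is therefore bounded by
\[
\int_\ell^\infty s^{-1}\big\|\sup_t|S|\big\|_{L^2(||x|-s|\le R)}\dd s\le(2R/\ell)^{1/2}\big\|\sup_t|S|\big\|_0 .
\]
This gives uniformity in time, again using only square integrability.

\section{Uniform energy estimates}\label{sec:energy}

The equation for $F_j$ says that $[D_t,X_j]=0$. Hence $D_t\sigma_j=0$, as observed in \cite{WZ}. Transport by a tangential field in $C_tH^3$ preserves $H^3$, so $W\in C([0,T_\eps);H^3)$ whenever $W(0)\in H^3$.

\begin{prop}\label{P:energy}
There is a function $\Phi$ with the following property. For every $K$ there is $\eps_1(K)>0$ such that, if $\eps\le\eps_1(K)$ and $\|W\|_3\le K$ on $[0,t]$, then
\begin{equation}\label{tame}
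\|W(t)\|_3\le\Phi\Big(\|W(0)\|_3+\int_0^t\Phi(\|W(t')\|_{W^{2,4}})\dd t'\Big),
\end{equation}
and $\sum_{k\le3}\|Z^kW(t)\|_{3-k}\le C_K$.
\end{prop}

We estimate the same quantities as \cite{MS,Ala,WZ}; the new point is the form of \eqref{tame}. Put $A=\|W\|_{W^{2,4}}$, $\omega=\nab\times(\vr u)$, $\omega_j=\nab\times(\vr F_j)$ and
\[
\cE=\sum_{k=0}^3\int_\Om\big(a|Z^kq|^2+\rho|Z^ku|^2+\rho|Z^kF|^2\big)+\|\omega\|_2^2+\sum_j\|\omega_j\|_2^2+\|(S,\sigma)\|_3^2 .
\]

\subsection{Reformulation and remainder terms}

The functions $g=(\rho-\vr)/(\eps\rho)$ and $g_1=(a-\fa)/(\eps a)$ are smooth in $(\eps,q,S)$ up to $\eps=0$, and $|g|+|g_1|\le C_K|q|$. The first two equations of \eqref{CE} are equivalent to
\begin{equation}\label{Ueq}
E(S)\p_tU+\eps^{-1}LU=f,\qquad
f=\begin{pmatrix}-\fa\,u\cdot\nab q+g_1\nab\cdot u\\ -\vr\,u\cdot\nab u+\vr\sum_jX_jF_j+g\nab q\end{pmatrix}.
\end{equation}
The divergence constraint reads
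\begin{equation}\label{divF}
\nab\cdot F_j=-\eps aX_jq-b\sigma_j .
\end{equation}

We write $\cR$ for any finite sum of terms
\[
c(\eps,W)\,\p^{\alpha_1}W\cdots\p^{\alpha_n}W,\qquad n\ge1,\quad1\le|\alpha_i|\le3,\quad\sum_i|\alpha_i|\le4,
\]
where the derivatives are spatial and $c$ is smooth up to $\eps=0$. Only finitely many coefficients $c$ occur below. We choose $\eps_1(K)$ so small that $|c(\eps,W)-c(0,W)|\le1$ for all of them, and that $a\ge\fa/2$ and $\rho\ge\vr/2$.

In each term, either all factors but one have order one, or there are exactly two factors, both of order two. In the first case use $W^{2,4}\subset W^{1,\infty}$, and in the second use $L^4\cdot L^4\subset L^2$. This gives
\begin{equation}\label{rem}
\|\cR\|_0\le\Phi(A)\|W\|_3 .
\end{equation}
The equations have the form $ZW=\sum_ic_i(\eps,W)\p_iW$. Hence $\p^\alpha Z^kW$ is a sum of terms as above of total order $|\alpha|+k$, whenever $1\le|\alpha|+k\le3$. This proves the last assertion of the proposition, and also $\cE(0)\le\Phi(\|W(0)\|_3)$.

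\subsection{Entropy, vorticity and time derivatives}

\begin{lem}\label{L:dE}
We have $\ddt\cE\le\Phi(A)\|W\|_3^2$.
\end{lem}

\begin{proof}
For $|\alpha|\le3$ we have $D_t\p^\alpha(S,\sigma)=\cR$. Since $D_t\vr=0$ and $X_j\vr=\vr'\sigma_j$,
\begin{align*}
D_t(\vr u)-\sum_jX_j(\vr F_j)&=-\eps^{-1}\nab q+g\nab q-\vr'\sum_j\sigma_jF_j,\\
D_t(\vr F_j)-X_j(\vr u)&=-\vr'\sigma_ju .
\end{align*}
Apply $\p^\alpha\nab\times$ with $|\alpha|\le2$, and use $\nab\times(g\nab q)=\nab g\times\nab q$. We get
\begin{equation}\label{curl}
D_t\p^\alpha\omega-\sum_jX_j\p^\alpha\omega_j=\cR,\qquad D_t\p^\alpha\omega_j-X_j\p^\alpha\omega=\cR .
\end{equation}
These systems are symmetric, and their vector fields are tangent to $\Sigma$. Lemma \ref{A:sym} and \eqref{rem} bound the derivative of the last three terms of $\cE$.

Next multiply the equation for $F_j$ by $\rho$, and apply $Z^k$, $k\le3$, to the equations for $q,u,F$ in \eqref{CE}. For $c\in\{a,\rho\}$ and any component $y$ of $(q,u,F)$,
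\[
[Z^k,c]\p_ty=\sum_{l=1}^k\binom kl(Z^{l-1}\p_tc)\,Z^{k-l+1}y=\cR,
\]
because $\p_tc=\p_pc\,Zq-\p_Sc\,u\cdot\nab S$. The commutators with $cu\cdot\nab$ and $\rho X_j$ are also of type $\cR$. Thus
\begin{gather*}
aD_tZ^kq+\eps^{-1}\nab\cdot Z^ku=\cR,\qquad\rho D_tZ^kF_j-\rho X_jZ^ku=\cR,\\
\rho D_tZ^ku+\eps^{-1}\nab Z^kq-\rho\sum_jX_jZ^kF_j=\cR .
\end{gather*}
Test with $Z^k(q,u,F)$. The singular terms cancel because $Z^ku_3=0$ on $\Sigma$. The elastic terms cancel because $\rho(F_j+\BF_j)$ is solenoidal and tangential. Finally, $\p_t\rho+\nab\cdot(\rho u)=0$ and $|\p_ta+\nab\cdot(au)|\le\Phi(A)$. This gives the claim.

For $k=3$ the computation is made with a time difference quotient of the system for $k=2$. The errors converge in $C_tL^2$, since that system has coefficients in $C^1_tL^\infty$ and right-hand side in $C_t^1L^2$.
\end{proof}

\subsection{Control of normal derivatives}

\begin{lem}\label{L:ell}
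With $B=\|S\|_{W^{2,4}}$, we have
\[
\|W\|_3\le\Phi(B)\,\cE^{1/2}\big(1+\|(u,F)\|_\infty\big)+\eps C_K .
\]
\end{lem}

\begin{proof}
Multiplication by a smooth function of $S$ has norm at most $\Phi(B)$ on $L^2$, $H^1$ and $H^2$. For a vector field $Y$ and $l=1,2,3$, the identity $\nab\times Y=\vr^{-1}\nab\times(\vr Y)-\nab\log\vr\times Y$ gives
\begin{equation}\label{curlY}
\|\nab\times Y\|_{l-1}\le\Phi(B)\big(\|\nab\times(\vr Y)\|_{l-1}+\|Y\|_{l-1}+\mathbf 1_{l=3}\|S\|_3\|Y\|_\infty\big).
\end{equation}
Apply $\eps Z^k$ to \eqref{Ueq} and use $ZS=-\eps u\cdot\nab S$. This yields
\begin{equation}\label{Zk}
\|E(S)Z^{k+1}U+LZ^kU\|_{2-k}\le\eps C_K,\qquad k=0,1,2 .
\end{equation}
Taking the curl of the velocity component, we find $\|\nab\times(\vr Z^ku)\|_{2-k}\le\eps C_K$ for $k=1,2$. By \eqref{divF}, $\|\nab\cdot F_j\|_2\le\Phi(B)\|\sigma\|_2+\eps C_K$.

Let $n_l=\|F\|_l+\sum_{k\le3-l}\|Z^kU\|_l$. Estimate \eqref{Zk} controls $\nab Z^kq$ and $\nab\cdot Z^ku$, and \eqref{curlY} controls the curls. Lemma \ref{A:div} therefore gives
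\[
n_l\le\Phi(B)\Big(n_{l-1}+\cE^{1/2}\big(1+\|(u,F)\|_\infty\big)\Big)+\eps C_K,\qquad l=1,2,3 .
\]
Since $n_0\le\Phi(B)\cE^{1/2}$, the lemma follows.
\end{proof}

\subsection{Closing the estimate}

Decrease $\eps_1(K)$ so that the term $\eps C_K$ in Lemma \ref{L:ell} is at most $1$. The two lemmas give $\cE'\le\Phi(A)(1+\cE)$, so
\[
1+\cE(t)\le\Phi(\|W(0)\|_3)\exp\int_0^t\Phi(A)\dd t' .
\]
We also have $B\le C\cE^{1/2}$ and $\|(u,F)\|_\infty\le C\|(u,F)\|_0^{1/2}\|W\|_3^{1/2}$. Lemma \ref{L:ell} and Young's inequality then give $\|W\|_3\le\Phi(\cE)$. This proves Proposition \ref{P:energy}. \qed

\section{Acoustic waves with a frozen entropy}\label{sec:acoustic}

Fix $S\in H^3(\Om)$ and write $\cA=\cA_S$, $E=E(S)$. Extend $q,u_1,u_2,S$ evenly and $u_3$ oddly across $\Sigma$. Then $\cA$, $L$ and $\Pi$ become the restrictions of the corresponding operators on $\R^3$ to the invariant subspace of fields with this symmetry. So in this section we work on $\R^3$.

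The extended $S$ is Lipschitz. By the Sobolev inequality on unit cubes, the numbers $c_n=\|S\|_{W^{1,\infty}(n+[0,1]^3)}+e^{-|n|}$, $n\in\mathbb Z^3$, are square summable. For large $C$, the positive function $m(x)=C\sum_nc_ne^{-|x-n|}$ satisfies
\begin{equation}\label{m}
|E-1|+|\nab E|\le m,\qquad m\in L^2,\qquad|\nab m|\le m .
\end{equation}
The last inequality gives $m(x)\le C\|m\|_{L^2(B(x,1))}$, so $m$ is bounded and tends to zero at infinity.

The operator $-\cA^2$ is block diagonal. Its first block is
\[
\sH=-\fa^{-1}\nab\cdot(\vr^{-1}\nab),
\]
which is self-adjoint in $L^2(\fa\dd x)$ with domain $H^2$. The equation $(\sH-\zeta)w=h$ is equivalent to
\begin{equation}\label{helm}
(-\lap-\zeta)w=\fa\vr h-\nab\log\vr\cdot\nab w+\zeta(\fa\vr-1)w .
\end{equation}

\subsection{Absence of eigenvalues}

\begin{prop}\label{P:rellich}
Let $k>0$, and let $0<m\in L^2(\R^3)$ satisfy $|\nab m|\le Cm$. Suppose that $w\in H^2_{\rm loc}\cap W^{1,4}$, that $w,\nab w\in B^*$, and that
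\[
|(\lap+k^2)w|\le m\,(|w|+|\nab w|),\qquad\lim_{R\to\infty}\frac1R\int_{|x|<R}|w|^2=0 .
\]
Then $w=0$.
\end{prop}

\begin{proof}
By scaling we take $k=1$. Constants may depend on $w$ and $m$. Interior elliptic regularity gives
\begin{equation}\label{interior}
\|w\|_{H^2(B(x,1))}\le C\|w\|_{L^2(B(x,2))}\qquad\text{for all }x .
\end{equation}
Use $H^2\subset W^{1,4}$ on unit balls and sum over a covering. If $|\nab\phi|\le\Lambda$ on $\{|x|>R\}$, we get
\begin{equation}\label{grad}
\|e^\phi\nab w\|_{L^4(|x|>R+4)}\le C_\Lambda\|e^\phi w\|_{L^4(|x|>R+1)},
\end{equation}
with $C_\Lambda$ independent of $R$.

\paragraph*{Step 1: Polynomial decay.}
Let $\mu=\mu_{n,\gamma}$ be the weight in Lemma \ref{A:IS}(b). It is bounded, and $|\nab\log\mu|\le Cn$ uniformly in $\gamma$. That lemma, H\"older's inequality and \eqref{grad} give
\[
\|\mu w\|_{L^4}\le C_n\|m\|_{L^2(|x|>R)}\|\mu w\|_{L^4}+C_{n,R} .
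\]
Take $R$ large, absorb the first term, and let $\gamma\to0$. With \eqref{grad}, we find $\langle x\rangle^n(|w|+|\nab w|)\in L^4$ for every $n$. In particular $w\in L^2\cap W^{1,4/3}$.

\paragraph*{Step 2: Superexponential decay.}
Fix $\Lambda\ge1$. For large $R$, take the weight $\phi$ of Lemma \ref{A:KT} with $\tau=\Lambda\sqrt R$, normalized by $\phi(R)=0$. For $r\ge R$ we have $0<\phi'(r)\le\tau r^{-1/2}\le\Lambda$. For each $\gamma>0$ we have $e^\phi=O(r^{1/2})$, so all norms below are finite by Step 1.

Apply Lemma \ref{A:KT} to $\chi w$, where $\chi=0$ for $|x|\le R$ and $\chi=1$ for $|x|\ge R+1$. The region $R<|x|<R+4$ contributes at most $Ce^{4\Lambda}\|w\|_{W^{1,4/3}}$ to the right-hand side. Using \eqref{grad} on the remaining region,
\[
\|e^\phi w\|_{L^4(|x|>R+1)}\le C_\Lambda\|m\|_{L^2(|x|>R)}\|e^\phi w\|_{L^4(|x|>R+1)}+C_\Lambda .
\]
For $R\ge R(\Lambda)$ the first term can be absorbed. As $\gamma\to0$, $\phi(r)$ tends to $2\tau(\sqrt r-\sqrt R)$, which is at least $2\Lambda R$ for $r\ge4R$. Hence
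\[
\|w\|_{L^4(|x|>4R)}\le C_\Lambda e^{-2\Lambda R}\qquad\text{for }R\ge R(\Lambda).
\]
Since $\Lambda$ is arbitrary, \eqref{interior} shows that $e^{\tau|x|}\p^\alpha w\in L^2$ for all $\tau>0$ and $|\alpha|\le2$.

\paragraph*{Step 3: Vanishing.}
We use a weight whose convexity follows the coefficient, an idea found for instance in \cite{KT01}. The numbers $m_n=\sup_{n\le|x|\le n+1}m$ are square summable, because $m(x)\le C\|m\|_{L^2(B(x,1))}$. For large $C$, the function $\theta(r)=C\sum_{n\ge0}m_ne^{-\langle r-n\rangle}$ satisfies
\[
\theta\in L^2\cap L^\infty(0,\infty),\qquad|\theta'|+|\theta''|\le3\theta,\qquad\theta(|x|)\ge12\,m(x).
\]
Define a radial weight by $\phi(0)=0$, $\phi'(0)=\tau$ and $\phi''=\theta^2$. For large $\tau$ we have $\tau\le\phi'\le2\tau$. Fix any $R>0$. On $\{|x|>R\}$,
\[
\nab^2\phi\ge0,\qquad\nab^2\phi(\nab\phi,\nab\phi)\ge\tau^2\theta^2,\qquad|\lap^2\phi|=|\phi''''+4\phi'''/r|\le C_R\theta^2 .
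\]

Let $h\in C_c^\infty(|x|>R)$, $y=e^\phi h$ and $I=\|e^\phi(\lap+1)h\|_0$. Then $I=\|P_+y+P_-y\|_0$, where $P_+=\lap+1+|\nab\phi|^2$ and $P_-=-2\nab\phi\cdot\nab-\lap\phi$. Integration by parts gives
\[
2\operatorname{Re}(P_+y,P_-y)=\int4\nab^2\phi(\nab y,\nab\bar y)+\big(4\nab^2\phi(\nab\phi,\nab\phi)-\lap^2\phi\big)|y|^2 .
\]
Thus $\|P_+y\|_0^2+\tau^2\|\theta y\|_0^2\le I^2$ for large $\tau$. It follows, again for large $\tau$, that
\[
\|\theta\nab y\|_0^2=-\operatorname{Re}\int\theta^2\bar yP_+y+\int\Big(\theta^2(1+|\nab\phi|^2)+\tfrac12\lap(\theta^2)\Big)|y|^2\le6I^2 .
\]
Since $e^\phi\nab h=\nab y-y\nab\phi$, we obtain
\[
\big\|\theta e^\phi(|h|+|\nab h|)\big\|_0\le6\,\|e^\phi(\lap+1)h\|_0 .
\]
By Step 2 and density, this holds for $h=\chi w$, where $\chi$ vanishes near $\{|x|\le R\}$ and equals $1$ for $|x|\ge2R$. Because $6m\le\theta/2$, the contribution of $\{|x|>2R\}$ to the right-hand side can be absorbed. So $\|\theta e^\phi w\|_{L^2(|x|>2R)}\le C_Re^{\phi(2R)}$. Letting $\tau\to\infty$ gives $w=0$ for $|x|>2R$, and $R>0$ was arbitrary.
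\end{proof}

\begin{cor}\label{C:eig}
The operator $\cA$ has no nonzero eigenvalue.
\end{cor}

\begin{proof}
If $\cA(q,u)=\pm ik(q,u)$ with $k>0$, then $q\in H^2$ and $\sH q=k^2q$. By \eqref{helm}, Proposition \ref{P:rellich} applies with a multiple of $m$. Hence $q=0$, and then $\pm ik\vr u=\nab q=0$.
\end{proof}

\subsection{Global decay in the mean}

Let $\|U\|_D=\|U\|_0+\|LU\|_0+\|L^2U\|_0$. Multiplication by $E^{\pm1}$ preserves $D(L)$, so this norm is equivalent to the graph norm of $\cA^2$. Hence $e^{-s\cA}$ is bounded in it, uniformly in $s$. Since $L^2=\lap$ on the range of $\Pi$, we also have $\|\Pi U\|_2+\|LU\|_1\le C\|U\|_D$.

The RAGE theorem has been used for local acoustic decay with time-independent coefficients, for example in \cite{FGN,FKNZ}. The next lemma adds control at spatial infinity.

\begin{lem}\label{L:mean}
As $\ell\to\infty$,
\[
\kappa_S(\ell):=\sup_{\|U\|_D\le1}\frac1\ell\int_0^\ell\|\Pi e^{-s\cA}U\|_*\dd s\to0 .
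\]
\end{lem}

\begin{proof}
Let $V(s)=e^{-s\cA}U$ with $\|U\|_D\le1$. Multiplication by $m$ is compact from $H^1$ to $L^2$, so $mL(1+\cA)^{-2}$ is compact on $L^2$. By Corollary \ref{C:eig}, it annihilates every eigenvector of $\cA$. Lemma \ref{A:spec}(a), applied to $(1+\cA)^2U$, gives
\begin{equation}\label{rage}
\frac1\ell\int_0^\ell\|mLV\|_0\dd s\to0\qquad\text{uniformly in }U .
\end{equation}
Now $\p_sV+LV=(1-E^{-1})LV$, and $\Pi$ commutes with $L$. On an interval $J$ of length $n$, use Duhamel's formula from the left endpoint. Estimate the free part in $L^4$ by Lemma \ref{A:spec}(c), and the integral term in $L^2$. This gives
\[
\int_J\|\Pi V\|_*\dd s\le Cn^{3/4}+Cn\int_J\|mLV\|_0\dd s .
\]
Sum over consecutive intervals and use \eqref{rage}. We get $\limsup_{\ell\to\infty}\kappa_S(\ell)\le Cn^{-1/4}$ for every $n$.
\end{proof}

\subsection{Scattering}

This subsection is needed only for Theorem \ref{T2}. We follow Agmon's scheme \cite{Agmon} in the $L^p$ setting of \cite{GS,IS}.

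\begin{lem}\label{L:lap}
Let $I\subset(0,\infty)$ be a compact interval. For $\operatorname{Re}\zeta\in I$ and $0<|\operatorname{Im}\zeta|\le1$,
\[
\|(\sH-\zeta)^{-1}h\|_{W^{1,4}}\le C_I\|h\|_{\cY}.
\]
\end{lem}

\begin{proof}
Otherwise there are $w_n=(\sH-\zeta_n)^{-1}h_n$ with $\|w_n\|_{W^{1,4}}=1$, $h_n\to0$ in $\cY$ and $\zeta_n\to\zeta$. If $\zeta$ were not real, then $w_n\to0$ in $H^2\subset W^{1,4}$. So $\zeta=k^2$ with $k>0$. After conjugation we may assume $\operatorname{Im}\zeta_n>0$.

By \eqref{helm}, $w_n$ is bounded in $H^2_{\rm loc}$. A subsequence converges in $W^{1,4}_{\rm loc}$ to some $w\in H^2_{\rm loc}\cap W^{1,4}$, which solves \eqref{helm} with $h=0$. The coefficients $\nab\log\vr$ and $\fa\vr-1$ lie in $L^2\cap L^4$. Therefore
\[
G_n:=(-\lap-\zeta_n)w_n\to G:=(-\lap-k^2)w\qquad\text{in }\cY .
\]
Lemma \ref{A:IS}(a) gives $1\le C\|G_n\|_{\cY}$, so $w\ne0$.

Given $G_*\in C_c^\infty$, let $w_*=\frac{e^{ik|x|}}{4\pi|x|}*G_*$. Then $(-\lap-\zeta_n)^{-1}G_*\to w_*$ in $C^1_{\rm loc}$, and the same lemma gives
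\[
\|w-w_*\|_{B^*}+\|\nab(w-w_*)\|_{B^*}\le C\|G-G_*\|_{\cY}.
\]
At infinity, $w_*$ and $\nab w_*$ are $O(|x|^{-1})$, and $(\p_r-ik)w_*=O(|x|^{-2})$. By density of $C_c^\infty$ in $\cY$, we conclude that $w,\nab w\in B^*$ and $R^{-1}\int_{|x|<R}|(\p_r-ik)w|^2\to0$.

The field $\operatorname{Im}(\vr^{-1}\bar w\nab w)$ is divergence free. Testing this fact with $(R-|x|)_+$ gives
\[
\frac kR\int_{|x|<R}\vr^{-1}|w|^2=-\frac1R\operatorname{Im}\int_{|x|<R}\vr^{-1}\bar w\,(\p_r-ik)w\to0 .
\]
Proposition \ref{P:rellich} now yields $w=0$, a contradiction.
\end{proof}

\begin{prop}\label{P:scat}
Let $V_0$ be orthogonal to $\ker\cA$ for the weight $E$. Then there is $V_+=\Pi V_+\in L^2$ such that $\|e^{-s\cA}V_0-e^{-sL}V_+\|_0\to0$ as $s\to+\infty$.
\end{prop}

\begin{proof}
The operators $e^{sL}e^{-s\cA}$ are uniformly bounded. By density, we may therefore assume $V_0=\chi(i\cA)V_0$ with a real $\chi\in C_c^\infty(\R\setminus\{0\})$. Let $V(s)=e^{-s\cA}V_0=(q,u)(s)$ and $\beta=m^{1/2}\in L^4\cap L^\infty$.

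Multiplication by $\beta$ maps $L^2$ to $\cY$ and $L^4$ to $L^2$. By Lemma \ref{L:lap} and Stone's formula, $\|\beta\mathbf 1_J(\sH)\beta\|\le C_I|J|$ for all intervals $J\subset I$. The same kind of bound holds for $\sqrt\sH$, since squaring is Lipschitz on bounded sets. Lemma \ref{A:spec}(b) gives
\[
\int_\R\|\beta e^{\pm is\sqrt\sH}\mathbf 1_I(\sH)h\|_0^2\dd s\le C_I\|h\|_0^2 .
\]
Now $\p_s^2q+\sH q=0$, with data in the range of $\mathbf 1_I(\sH)$ for some $I$. So $\beta q$, $\beta\p_sq$ and $\beta\sH q$ belong to $L^2(\R\times\R^3)$. Since $|\nab\beta|\le\beta$, integration by parts gives $\|\beta\nab q\|_0\le C(\|\beta q\|_0+\|\beta\sH q\|_0)$. As $\p_su=-\vr^{-1}\nab q$, we obtain
\begin{equation}\label{smooth}
\|\beta\p_sV\|_{L^2(\R\times\R^3)}\le C_\chi\|V_0\|_0 .
\end{equation}

Let $G=\p_sV+LV=(1-E)\p_sV$. By \eqref{m} and \eqref{smooth}, $\beta^{-1}G$ and $G$ are square integrable on $\R\times\R^3$. Estimate \eqref{smooth} also holds for $E=1$ with the same $\beta$. Applied to the data $L^{-1}\chi(iL)h$, it reads
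\[
\|\beta e^{-sL}\chi(iL)h\|_{L^2(\R\times\R^3)}\le C\|h\|_0 .
\]
By duality, $\int_0^\infty\chi(iL)e^{sL}G(s)\dd s$ converges in $L^2$. Hence $e^{sL}\chi(iL)V(s)$ has a limit $V_+$, which lies in the range of $\Pi$.

It remains to remove $\chi(iL)$. Write $\chi(\lambda)=\int\check\chi(r)e^{ir\lambda}\dd r$. Then
\[
V(s)-\chi(iL)V(s)=\int\check\chi(r)\big(V(s+r)-e^{-rL}V(s)\big)\dd r .
\]
The $L^2$ norm of the difference in parentheses is bounded. It is also at most $\int_{|s'-s|\le|r|}\|G(s')\|_0\dd s'$, which tends to zero for each $r$. Dominated convergence completes the proof.
\end{proof}

If $V_0$ has the reflection symmetry, so does $V_+=\lim e^{sL}V(s)$. Thus Lemma \ref{L:mean} and Proposition \ref{P:scat} hold on $\Om$.

\section{Incompressible limit}\label{sec:limit}

Assume \eqref{hyp}. It suffices to argue along an arbitrary sequence $\eps\to0$. In the first two subsections, $T$ and $K$ are fixed, and $t_\eps\le T$ are times such that
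\begin{equation}\label{boot}
t_\eps<T_\eps,\qquad\|W(t)\|_3\le K\quad\text{on }[0,t_\eps].
\end{equation}
Constants $C_K$ may now depend on $T$.

We will use the following fact:
\begin{equation}\label{interp}
\text{if }\|h_n\|_3\le C\text{ and }\|h_n\|_*\to0,\text{ then }h_n\to0\text{ in }W^{2,r}\text{ for }2<r<6 .
\end{equation}
Indeed, summing $\|h\|_{L^4(Q)}^4\le C\|h\|_{L^2(Q)}\|h\|_{H^1(Q)}^3$ over unit cubes gives $\|h\|_{L^4}^4\le C\|h\|_*\|h\|_1^3$. Thus $h_n\to0$ in $L^4$, and hence in $L^r$. Now interpolate, using $H^3\subset W^{2+\gamma,r}$ for small $\gamma>0$.

\subsection{Strong convergence of the acoustic part}

By \eqref{hyp} and interpolation, $(S_0^\eps,\sigma_0^\eps)$ converges in $H^2$. These functions are transported by a flow whose speed and Jacobian are bounded by $C_K$. Hence
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_\eps\ \sup_{t\le t_\eps}\|(S,\sigma)(t)\|_{(L^2\cap L^\infty)(|x|>R)}=0 .
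\end{equation}

Let $\underline S$ be independent of time, with $\|\underline S\|_3\le K$. By \eqref{Ueq},
\[
E(\underline S)ZU+LU=\eps f+(E(\underline S)-E(S))ZU .
\]
Here $\|f\|_0+\|ZU\|_0+\|\p_tS\|_\infty\le C_K$. So if $\ell\ge1$ and $t+\eps\ell\le t_\eps$, Duhamel's formula gives
\begin{equation}\label{freeze}
\sup_{0\le s\le\ell}\|U(t+\eps s)-e^{-s\cA_{\underline S}}U(t)\|_0\le C_K\big(\ell\|S(t)-\underline S\|_\infty+\eps\ell^2\big).
\end{equation}

\begin{prop}\label{P:fast}
Under \eqref{boot}, $\int_0^{t_\eps}\|(q,z)\|_{W^{2,r}}^p\dd t\to0$ for $1\le p<\infty$ and $2<r<6$.
\end{prop}

\begin{proof}
The normal component of the momentum equation gives $\p_3q=0$ on $\Sigma$. Thus $U(t)\in D(L^2)$ and $\|U(t)\|_D\le CK$.

Let $\mathcal S$ be the closure in $L^\infty$ of the set of all $S^\eps(t)$, $t\le t_\eps$. It is compact by \eqref{tight} and the Arzel\`a--Ascoli theorem, and its elements have $H^3$ norm at most $K$. Fix $\gamma>0$. By Lemma \ref{L:mean}, each $\underline S\in\mathcal S$ has a length $\ell\ge1$ with $\kappa_{\underline S}(\ell)\le\gamma$. By compactness, there are finitely many such pairs $(S_i,\ell_i)$ for which the open balls of center $S_i$ and radius $\gamma/\ell_i$ cover $\mathcal S$.

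Given $t$, choose $i$ so that the $i$-th ball contains $S(t)$. If $t+\eps\ell_i\le t_\eps$, then \eqref{freeze} gives
\[
\frac1{\eps\ell_i}\int_t^{t+\eps\ell_i}\|\Pi U\|_*\dd t'\le C_K(\gamma+\eps\ell_i^2).
\]
Starting from $t=0$, place such intervals one after another. They fill $[0,t_\eps]$ up to a remainder of length at most $\eps\max_i\ell_i$. Letting $\eps\to0$ and then $\gamma\to0$, we obtain $\int_0^{t_\eps}\|\Pi U\|_*\dd t\to0$. By \eqref{interp}, the same holds with the $L^4$ norm.

Finally, $z=\cQ u+\cP z$ and $\vr z\in\cH^\perp$, so
\[
\int\vr|\cP z|^2=-\int(\vr-1)\,\cQ u\cdot\cP z .
\]
Hence $\|\cP z\|_0\le C_K\|\cQ u\|_{L^4}$, and so $\int_0^{t_\eps}\|(q,z)\|_*\dd t\to0$. Since $\|(q,z)\|_3\le C_K$ by Lemma \ref{A:div}, the claim follows from \eqref{interp}.
\end{proof}

\subsection{Strong convergence of the slow part}

We have $v=(\cP\vr|_\cH)^{-1}\cP(\vr u)\in C^1_tL^2$, and $\p_t(\vr z)\in\cH^\perp$. The momentum equation in \eqref{Ueq} therefore gives
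\begin{equation}\label{veq}
\vr D_tv-\vr\sum_jX_jF_j=g\nab q-u\cdot\nab(\vr z)\pmod{\cH^\perp}.
\end{equation}
Put $\eta(t)=\|(q,z)(t)\|_{W^{1,4}}$. The right-hand side of \eqref{veq} has $L^2$ norm at most $C_K\eta$.

\begin{prop}\label{P:slow}
Assume \eqref{boot}. Let $(u^0,F^0,S^0)\in C([0,T];H^3)$, $\nab\pi\in C([0,T];H^2)$ solve \eqref{IE} with data $(w_0,F_0^0,S_0^0)$. Then
\[
\sup_{t\le t_\eps}\|(v-u^0,F-F^0,S-S^0)(t)\|_0\to0 .
\]
\end{prop}

\begin{proof}
Denote the three differences by $\tilde v,\tilde F,\tilde S$, and let $\mathcal D=\int\vr(|\tilde v|^2+|\tilde F|^2+\tilde S^2)$. Constants may depend on the limit solution. Since $u-u^0=\tilde v+z$, subtraction gives
\begin{gather*}
\vr D_t\tilde v-\vr\sum_jX_j\tilde F_j=r_0\pmod{\cH^\perp},\\
D_t\tilde F_j-X_j\tilde v=X_jz+r_j,\qquad D_t\tilde S=r_4,
\end{gather*}
where
\begin{align*}
r_0&=g\nab q-u\cdot\nab(\vr z)+(\vr/\vr^0-1)\nab\pi-\vr(\tilde v+z)\cdot\nab u^0+\vr\sum_j\tilde F_j\cdot\nab F_j^0,\\
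r_j&=\tilde F_j\cdot\nab u^0-(\tilde v+z)\cdot\nab F_j^0\quad(j=1,2,3),\qquad r_4=-(\tilde v+z)\cdot\nab S^0 .
\end{align*}
Each $r_i$ has $L^2$ norm at most $C_K(\mathcal D^{1/2}+\eta)$. Test with $(\tilde v,\vr\tilde F,\vr\tilde S)$, and use $\tilde v\in\cH$ and $\mathcal D\le C_K$. We get
\[
\mathcal D'\le C_K(\mathcal D+\eta)+2\sum_j\int\vr X_jz\cdot\tilde F_j .
\]

The last integral needs care, because $\BF_j\cdot\nab z$ is not small in $L^2$. As $\vr z$ is curl free,
\[
\vr X_jz=\nab(\vr z\cdot\BF_j)+\vr F_j\cdot\nab z-(\BF_j\cdot\nab\vr)z .
\]
The last two terms have $L^2$ norm at most $C_K\eta$. In the first we integrate by parts, using $\tilde F_{3j}=0$ on $\Sigma$. By \eqref{divF} and its analogue for \eqref{IE},
\[
|\nab\cdot\tilde F_j|\le C_K(\eps|\nab q|+|\sigma|+|\sigma^0|),\qquad\sigma_j^0:=X_j^0S^0 .
\]
Splitting the integral at $|x|=R$, we find
\[
\mathcal D'\le C_K\mathcal D+C_{K,R}\,\eta+C_K\big(\eps+\|(\sigma,\sigma^0)\|_{L^2(|x|>R)}\big).
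\]
We have $\mathcal D(0)\to0$ by \eqref{hyp} and $\int_0^{t_\eps}\eta\to0$ by Proposition \ref{P:fast}. Apply Gr\"onwall's inequality and let $\eps\to0$. Then let $R\to\infty$, using \eqref{tight} and $\sigma^0\in C([0,T];L^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

From now on $\Phi$ is the function in \eqref{tame}.

\paragraph*{Step 1: The limit solution.}
Take $K=M+1+\Phi(M+1)$. By \eqref{tame} and continuity, \eqref{boot} holds for small $\eps$ with $t_\eps=T_0$, for some $T_0=T_0(M)>0$. Testing \eqref{veq} with $\p_tv\in\cH$ gives $\|\p_tv\|_0\le C_K$, and $\p_t(F,S)$ is also bounded in $L^2$. So a subsequence of $(v,F,S)$ converges in $C([0,T_0];H^2_{\rm loc}(\bar\Om))$. The limit $(u^0,F^0,S^0)$ is bounded in $H^3$ and Lipschitz in time with values in $L^2$, and $\sigma^0$ is bounded in $H^3$.

Proposition \ref{P:fast} allows us to pass to the limit in \eqref{veq} and in the last three lines of \eqref{CE}. We obtain \eqref{IE}, with
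\begin{equation}\label{pi}
\nab\pi=\vr^0(1-\cP_{S^0})\Big(\sum_jX_j^0F_j^0-u^0\cdot\nab u^0\Big).
\end{equation}
The limit satisfies the transport equations for $S^0$ and $\sigma^0$, and the system \eqref{curl}. By Lemma \ref{A:sym}, $S^0$ and $\sigma^0$ are continuous in $H^3$, and $\nab\times(\vr^0u^0)$ and $\nab\times(\vr^0F_j^0)$ are continuous in $H^2$. By interpolation, $(u^0,F^0)$ is continuous in $H^2$. The constraints and Lemma \ref{A:div} now give $(u^0,F^0)\in C_tH^3$, and \eqref{pi} gives $\nab\pi\in C_tH^2$.

The computation in Proposition \ref{P:slow}, applied to two solutions of \eqref{IE} with $q=z=0$, gives $\mathcal D'\le C\mathcal D$. Hence solutions in this class are unique, and there is a maximal one on some interval $[0,T^*)$. As $\sigma^0$ is transported and $\sigma^0(0)\in H^3$, we have
\[
W^0:=(0,u^0,F^0,S^0,\sigma^0)\in C([0,T^*);H^3).
\]

\paragraph*{Step 2: Continuation.}
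Fix $T<T^*$ and set
\[
K=M+1+\Phi\Big(M+1+\int_0^T\Phi(\|W^0\|_{W^{2,4}})\dd t\Big).
\]
Let $t_\eps$ be the supremum of the times $t<\min(T,T_\eps)$ such that $\|W\|_3\le K$ on $[0,t]$. For small $\eps$, the continuation criterion gives $t_\eps<T_\eps$, so \eqref{boot} holds.

By Proposition \ref{P:slow} and interpolation, $(v,F,S)-(u^0,F^0,S^0)\to0$ in $H^{3-\delta}$, uniformly on $[0,t_\eps]$. Then $\sigma-\sigma^0\to0$ uniformly in $L^2$, and hence in $H^{3-\delta}$. Together with Proposition \ref{P:fast}, this gives
\[
\int_0^{t_\eps}\|W-W^0\|_{W^{2,4}}\dd t\to0 .
\]
Since $\Phi$ is uniformly continuous on bounded sets, for small $\eps$ we have
\[
\int_0^{t_\eps}\Phi(\|W\|_{W^{2,4}})\dd t\le1+\int_0^T\Phi(\|W^0\|_{W^{2,4}})\dd t .
\]
By \eqref{tame}, $\|W(t_\eps)\|_3\le K-1$, which forces $t_\eps=T$. Propositions \ref{P:energy}, \ref{P:fast} and \ref{P:slow} now give \eqref{unif}--\eqref{fast}. \qed

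\subsection{Proof of Theorem \ref{T2}}

Let $Y=U-(0,u^0)$. By Lemma \ref{A:div}, $w_0=\cP_{S_0^0}u_0^0$. Thus $V(0)$ is orthogonal to the kernel of $\cA_{S_0^0}$, and Proposition \ref{P:scat} provides a scattering state $V_+$.

\paragraph*{Step 1: Inside the layer.}
Use \eqref{freeze} with $t=0$ and $\underline S=S_0^0$. For every fixed $\ell$, it gives
\begin{equation}\label{inner}
\sup_{0\le s\le\ell}\|Y(\eps s)-V(s)\|_0\to0 .
\end{equation}
By \eqref{unif} and weak lower semicontinuity, it follows that $\sup_{s\ge0}\|V(s)\|_3<\infty$.

\paragraph*{Step 2: The equation for $Y$.}
Let $\cL^\eps=E(S)\p_t+\eps^{-1}L$. Since $\p_tE(S)$ is bounded, every $h\in C^1_tL^2\cap C_tD(L)$ satisfies
\begin{equation}\label{lin}
\sup_{[t_0,T]}\|h\|_0\le C_0\Big(\|h(t_0)\|_0+\int_{t_0}^T\|\cL^\eps h\|_0\dd t\Big),
\end{equation}
with $C_0$ independent of $\eps$ and $t_0$. By \eqref{slow} and \eqref{fast} with $r=4$, the source $f$ in \eqref{Ueq} converges to $(0,\vr^0\p_tu^0+\nab\pi)$ in $L^1(0,T;L^2)$. Hence $\cL^\eps Y\to(0,\nab\pi)$ in that space.

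Fix $\gamma>0$. As $\nab\pi$ takes values in $\cH^\perp$, there is $\pi_*\in C_c^\infty([0,T]\times\bar\Om)$ with $\|\nab\pi-\nab\pi_*\|_{L^1L^2}\le\gamma$. Since $\cL^\eps(\eps\pi_*,0)=(\eps\fa\p_t\pi_*,\nab\pi_*)$,
\begin{equation}\label{LY}
\limsup_{\eps\to0}\big\|\cL^\eps\big(Y-(\eps\pi_*,0)\big)\big\|_{L^1(0,T;L^2)}\le\gamma .
\end{equation}

\paragraph*{Step 3: Outside the layer.}
Choose $\varphi_1,\varphi_2\in C_c^\infty(\R^3)$, even in $x_3$, with $\|V_+-(\varphi_1,\nab\varphi_2)\|_0\le\gamma$. Put $\Psi(s)=e^{-sL}(\varphi_1,\nab\varphi_2)$. Each component of $\Psi$ solves the wave equation with smooth, compactly supported data. By Kirchhoff's formula, $\Psi(s)$ is supported in a shell $||x|-s|\le R$, and $|\Psi|+|\p_s\Psi|\le C_\gamma/s$.

The function $S^\sharp=\sup_{t\le T}|S|\le|S_0^\eps|+\int_0^T|u\cdot\nab S|\dd t$ is bounded in $L^2$, uniformly in $\eps$. Also $\cL^\eps[\Psi(t/\eps)]=\eps^{-1}(E(S)-1)(\p_s\Psi)(t/\eps)$. As in Cook's method, we integrate this error along the outgoing wave:
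\begin{equation}\label{cook}
\int_{\eps\ell}^T\|\cL^\eps[\Psi(t/\eps)]\|_0\dd t\le C_\gamma\int_\ell^\infty s^{-1}\|S^\sharp\|_{L^2(||x|-s|\le R)}\dd s\le C_\gamma'\,\ell^{-1/2}.
\end{equation}
The last step uses the Cauchy--Schwarz inequality and Fubini's theorem.

Fix $\ell$ so large that the right-hand side of \eqref{cook} is at most $\gamma$, and that $\|V(s)-\Psi(s)\|_0\le2\gamma$ for $s\ge\ell$. Apply \eqref{lin} with $t_0=\eps\ell$ and $h=Y-(\eps\pi_*,0)-\Psi(t/\eps)$. Using \eqref{inner}, \eqref{LY} and \eqref{cook}, we obtain
\[
\limsup_{\eps\to0}\sup_{0\le t\le T}\|Y(t)-V(t/\eps)\|_0\le(4C_0+2)\gamma .
\]
Since $\gamma$ is arbitrary, interpolation with the $H^3$ bounds proves \eqref{layer}.

Finally, $\|\Psi(s)\|_{L^4}\to0$ for each $\gamma$, so $\|V(s)\|_*\to0$ as $s\to\infty$. By \eqref{interp}, $V(s)\to0$ in $W^{2,r}$. Together with \eqref{layer}, this proves the last assertion of the theorem. \qed

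\section{Resonance between sound and shear waves}\label{sec:loss}

We prove Theorem \ref{T3}. A sound wave of wavelength one and a shear wave of wavelength $\eps$ both oscillate at frequency $\eps^{-1}$. An entropy perturbation of wavelength $\eps$ couples them.

It suffices to show the following for each $K\ge M$. There are $\ell$ and data of size at most $M$ such that, for all small $\eps$, the norm $\|(q,u,F,S)\|_3$ exceeds $K$ somewhere on $[0,\eps\ell]\cap[0,T_\eps)$.

\paragraph*{Step 1: The data.}
Choose $\xi\in\R^3$ with $\xi_3=0$ such that the numbers $c_j=\BF_j\cdot\xi$ satisfy $\sum_jc_j^2=1$. Let $\psi\in C_c^\infty([0,\infty))$ equal $1$ on $[0,2]$, and let $\varphi(x)=|x|^{-1}\sin|x|$. For a positive multiple $\ell$ of $2\pi$, set
\begin{gather*}
q_0=\lambda\ell^{-1/2}\psi(|x|/\ell)\varphi(x),\qquad u_0=0,\\
S_0=\lambda\eps^3\psi(|x|)\cos(\xi\cdot x/\eps),\qquad F_{j,0}=\big(\rho(\eps q_0,S_0)^{-1}-1\big)\BF_j .
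\end{gather*}
Then $\rho(F_{j,0}+\BF_j)=\BF_j$, so the divergence constraint holds. The components $u_3$ and $F_{3j}$ are odd in $x_3$, and all others are even. The equations pass this parity on to the time derivatives at $t=0$, so the compatibility conditions hold.

All derivatives of $\varphi$ are $O(\langle x\rangle^{-1})$. Hence for $\lambda\le1$ and small $\eps$, the data have $H^3$ norm at most $C\lambda$, with $C$ independent of $\ell$. Fix $\lambda>0$ so that this is at most $M$.

\paragraph*{Step 2: The limit in fast time.}
Suppose that, along a sequence $\eps\to0$, the $H^3$ norm stays at most $K$ on $[0,\eps\ell]\cap[0,T_\eps)$. Then $T_\eps>\eps\ell$ for small $\eps$. We regard the solutions as functions of $s\in[0,\ell]$.

Since $\p_s(F,S)=O(\eps)$ in $L^2$, we have $(F,S)\to0$ in $C([0,\ell];L^2)$. The proof of \eqref{freeze} does not use the bound on $\sigma$. With $\underline S=0$, it gives $U\to(\bar q,\bar u):=e^{-sL}(q_0,0)$. By interpolation, both limits hold in $C([0,\ell];W^{2,4})$. Because $-\lap\varphi=\varphi$, finite speed of propagation gives
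\begin{equation}\label{qbar}
\bar q(s,x)=\lambda\ell^{-1/2}\varphi(x)\cos s\qquad\text{for }|x|\le1,\ 0\le s\le\ell .
\end{equation}

Let $b_0=\p_S\rho(0,0)$ and
\[
y=(\xi\cdot\nab)^2\nab\times u,\qquad y_j=(\xi\cdot\nab)^2\nab\times F_j,\qquad\Theta=(\xi\cdot\nab)^2\nab S .
\]
These have $L^2$ norm at most $CK$. Divide the momentum equation by $\rho$, and note that $-\nab\times(\rho^{-1}\nab q)=\rho^{-2}\p_S\rho\,\nab S\times\nab q$. Differentiating \eqref{CE}, we get
\begin{gather*}
\eps D_ty-\eps\sum_jX_jy_j=b_0\,\Theta\times\nab\bar q+o(1),\\
\eps D_ty_j-\eps X_jy=o(1),\qquad\eps D_t\Theta=o(1),
\end{gather*}
with errors tending to zero in $L^\infty(0,\ell;L^2)$. Indeed, the commutators with $\eps D_t$ and $\eps X_j$ are $O(\eps)$. In the term coming from $\nab S\times\nab q$, every contribution without a third derivative of $S$ is small, because $S\to0$ in $W^{2,4}$.

Along a subsequence, let $\hat y,\hat y_j,\hat\Theta$ be the weak-$*$ limits of $e^{-i\xi\cdot x/\eps}(y,y_j,\Theta)$ in $L^\infty(0,\ell;L^2)$. Conjugation by the exponential turns $\eps D_t$ into $\p_s+i\xi\cdot u+\eps u\cdot\nab$, and $\eps X_j$ into $i\xi\cdot(F_j+\BF_j)+\eps X_j$. We pass to the limit in the weak formulation, including the initial values. With $d=\p_s+i\xi\cdot\bar u$, this gives
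\[
d\hat y=i\sum_jc_j\hat y_j+b_0\,\hat\Theta\times\nab\bar q,\qquad d\hat y_j=ic_j\hat y,\qquad d\hat\Theta=0,
\]
and $\hat\Theta(0)=-\frac i2\lambda|\xi|^4\psi(|x|)\,\xi$.

\paragraph*{Step 3: Growth.}
Put $h=\exp\big(i\int_0^s\xi\cdot\bar u\big)\big(\hat y+\sum_jc_j\hat y_j\big)$. Then
\[
\p_sh=ih+b_0\,\hat\Theta(0)\times\nab\bar q,\qquad\|h(s)\|_0\le CK,
\]
with $C$ independent of $\ell$. Since $\int_0^\ell e^{-is}\cos s\dd s=\ell/2$, formula \eqref{qbar} gives
\[
h(\ell)-h(0)=\tfrac12b_0\lambda\ell^{1/2}\,\hat\Theta(0)\times\nab\varphi\qquad\text{on }\Om\cap\{|x|\le1\}.
\]
The field $\xi\times\nab\varphi$ does not vanish identically there. Thus $c\lambda^2\ell^{1/2}\le2CK$, with $c>0$ independent of $\ell$. This is false once $\ell$ is large enough, and Theorem \ref{T3} follows. \qed

\appendix
\section{Preliminary lemmas}\label{app}

\begin{lem}[Div-curl estimate and weighted projection]\label{A:div}
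For $l=1,2,3$ and $Y\in L^2(\Om)$ with $Y_3|_\Sigma=0$,
\[
\|Y\|_l\le C\big(\|Y\|_0+\|\nab\cdot Y\|_{l-1}+\|\nab\times Y\|_{l-1}\big)
\]
whenever the right-hand side is finite. If $\|S\|_3,\|S'\|_3\le K$ and $0\le l\le3$, then $\|\cP_Su\|_l\le C_K\|u\|_l$, and
\begin{align*}
\|(\cP_S-\cP_{S'})u\|_l&\le C_K\|S-S'\|_3\|u\|_l,\\
\|(\cP_S-\cP_{S'})u\|_0&\le C_K\|S-S'\|_\infty\|u\|_0 .
\end{align*}
\end{lem}

\begin{proof}
For $l=1$, the first estimate follows by reflection and Plancherel's theorem. For larger $l$, use tangential difference quotients, and express $\p_3Y$ through the divergence, the curl and tangential derivatives.

The field $v=\cP_Su$ lies in $\cH$ and satisfies $\nab\times v=\nab\times u+\nab\log\vr\times(u-v)$. Its bound follows by induction on $l$. The last two estimates follow from the identity
\[
(\cP_S-\cP_{S'})u=\cP_S\big[(1-\vr(S')/\vr(S))(u-\cP_{S'}u)\big].\qedhere
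\]
\end{proof}

\begin{lem}[Tangential symmetric systems]\label{A:sym}
Let $B_i\in L^\infty(0,T;W^{1,\infty}(\Om))$ be symmetric matrices with $B_3=0$ on $\Sigma$. Suppose $Y,G\in L^\infty(0,T;L^2)$ and $\p_tY+\sum_iB_i\p_iY=G$ in distributions. Then $Y\in C([0,T];L^2)$ and
\[
\ddt\|Y\|_0^2=\int\sum_i(\p_iB_i)Y\cdot Y+2G\cdot Y .
\]
\end{lem}

\begin{proof}
Extend $B_i$ evenly, and $Y$ and $G$ by zero. Since $|B_3|\le C|x_3|$, a cutoff argument shows that the equation holds on $\R^3$. Now mollify and apply Friedrichs' commutator lemma.
\end{proof}

The remaining results are quoted from the literature.

\begin{lem}[Ionescu--Schlag {\cite[Theorems 1.1 and 1.2]{IS}}; see also \cite{KRS}]\label{A:IS}
The following hold on $\R^3$.

(a) Let $I\subset(0,\infty)$ be compact, $\operatorname{Re}\zeta\in I$ and $0<|\operatorname{Im}\zeta|\le1$. Then $w=(-\lap-\zeta)^{-1}G$ satisfies
\[
\|w\|_{W^{1,4}}+\|w\|_{B^*}+\|\nab w\|_{B^*}\le C_I\|G\|_{\cY}.
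\]

(b) Let $\mu_{n,\gamma}=(1+|x|^2)^n(1+\gamma|x|^2)^{-n}$, with $n\ge0$ and $0<\gamma\le1$. Suppose $w\in W^{1,4}$, $w,\nab w\in B^*$ and $R^{-1}\int_{|x|<R}|w|^2\to0$. Then
\[
\|\mu_{n,\gamma}w\|_{L^4}\le C_n\|\mu_{n,\gamma}(\lap+1)w\|_{L^{4/3}},
\]
with $C_n$ independent of $\gamma$.
\end{lem}

In \cite{IS} these bounds are stated from a space $X\supset L^{4/3}$ to $X^*=W^{1/4,4}\cap(1-\lap)^{-1/2}B^*$. The $L^4$ bound for $\nab w$ in (a) follows from the one for $w$: use Bernstein's inequality at low frequencies, and the elliptic bound $L^2\to H^2\subset W^{1,4}$ at high frequencies.

\begin{lem}[Koch--Tataru {\cite[Proposition 4 of the arXiv version]{KT}}]\label{A:KT}
There is $C$ such that the following holds for all large $\tau$ and all small $\gamma>0$. Let $\phi=\phi(|x|)$ satisfy
\[
r\phi'(r)=\frac12+\Big(\tau\sqrt r-\frac12\Big)\frac{\tau^2}{\tau^2+\gamma r}.
\]
Then every $h\in L^2(\R^3)$ supported in $\{|x|>1\}$ obeys
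\[
\|e^\phi h\|_{L^4}\le C\|e^\phi(\lap+1)h\|_{L^{4/3}} .
\]
\end{lem}

This is the case $n=3$, $V=1$, $\tau_1=\frac12$ of the cited proposition. We have weakened its dyadic norms, using $l^2W^{1/4,4}\subset L^4$ and $L^{4/3}\subset l^2W^{-1/4,4/3}$.

\begin{lem}\label{A:spec}
Let $\mathsf B$ be a self-adjoint operator and $\Gamma$ a bounded operator on a Hilbert space.

(a) (RAGE, \cite[Theorem 5.8]{CFKS}.) If $\Gamma$ is compact and annihilates all eigenvectors of $\mathsf B$, then
\[
\sup_{\|h\|\le1}\frac1\ell\int_0^\ell\|\Gamma e^{is\mathsf B}h\|^2\dd s\to0\qquad\text{as }\ell\to\infty .
\]

(b) (Kato, see \cite[Theorem XIII.25]{RS}.) If $\|\Gamma\mathbf 1_J(\mathsf B)\|^2\le C|J|$ for all intervals $J$, then $\int_\R\|\Gamma e^{is\mathsf B}h\|^2\dd s\le2\pi C\|h\|^2$.

(c) (Strichartz \cite{Str}.) On $\R^3$, $\|e^{\pm is\sqrt{-\lap}}h\|_{L^4(\R\times\R^3)}\le C\|h\|_{\dot H^{1/2}}$. Consequently $\|e^{-sL}\Pi U\|_{L^4(\R\times\R^3)}\le C\|\Pi U\|_1$.
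\end{lem}

\end{document}
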